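\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sc]{titlesec}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{klemma}[theorem]{\sc Key-lemma}
\newtheorem{MainTheor}[theorem]{\sc Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{\sc Definition}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\Hoch}{\mathrm{Hoch}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\sc Infinite-dimensional formality\\ via straight-line drawings}
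\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
Shoikhet defined, by configuration space integrals, an $L_\infty$ structure on the polyvector fields on a possibly infinite-dimensional vector space $V$, and proved that it is quasi-isomorphic to the Hochschild complex of $S(V^*)$. We give an elementary proof of this theorem, for the same integrals and with all signs. We draw graphs with straight edges of prescribed slopes. Each integral becomes the mean value of a sign, and the equations of the quasi-isomorphism reduce to the fact that a plane angle has two sides. The proof needs no compactification, no Stokes formula and no graph cohomology.
\end{abstract}

\section*{Introduction}
\subsection{}
Kontsevich's formality morphism [K97] is a sum over graphs. Graphs with oriented cycles produce traces, and these diverge on an infinite-dimensional space $V$. Shoikhet [Sh] found what remains true in that case. Using graphs without oriented cycles, weighted by explicit integrals, he added higher operations $\LL_4,\LL_6,\dots$ to the Schouten-Nijenhuis bracket. His Main Theorem gives an $L_\infty$ quasi-isomorphism
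$$
T_\fin^\LL(V)\to\Hoch_\fin(S(V^*))
$$
from the resulting ``exotic'' $L_\infty$ algebra, extending the Hochschild-Kostant-Rosenberg map.

We know of two approaches to this theorem. The original one introduces a propagator adapted to hyperbolic geodesics and two families of configuration spaces depending on a graph. Both families are compactified to manifolds with corners, and the Stokes formula is applied to each. The second approach is the obstruction theory of Willwacher [W]; see also [B] and [MW]. It rests on the computation of the cohomology of the oriented graph complex, and yields in addition the uniqueness of the structure up to gauge and rescaling. To apply it to Shoikhet's integrals, one still needs the Stokes argument showing that they obey the $L_\infty$ relations. Homotopy transfer does not avoid this work either: it gives {\it some} $L_\infty$ structure at once, but does not identify it with the exotic one.

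\subsection{}
Here we prove the theorem by linear algebra. Give each edge of a graph a generic slope, and try to draw the graph with straight edges pointing downwards. The drawings, modulo translations, form a convex cone. For a graph contributing to an operation, this cone is empty or is a ray. A ray carries a sign, and Shoikhet's integral is the mean of this sign over the slopes (Proposition \ref{propweight}). The same recipe in the upper half-plane defines the morphism.

For a graph with one edge less, the cone is empty or is a plane angle. On each side of the angle exactly one group of vertices collapses, and the two sides have opposite signs (Key-lemma \ref{key}). The mean of this identity is the equation of an $L_\infty$ morphism. The $L_\infty$ relations for the operations $\LL_n$ then follow formally, so one geometric argument replaces two. The only analysis used is the change of variables formula and Fubini's theorem. No result of [Sh], [K97] or [W] is assumed.

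\subsection{}
Several ideas are borrowed. The graph expansion, and the matching of collapsing subgraphs with the terms of an equation, come from [K97] and [Sh]. Deriving homotopy algebra relations from the two ends of a family of plane or half-plane graphs with fixed slopes is the method of Gaiotto, Moore and Witten [GMW]. For their algebras of webs, Kapranov, Kontsevich and Soibelman [KKS] proved a quasi-isomorphism with a directed Hochschild complex. Budzik, Gaiotto, Kulp, Wu and Yu [BGKWY] applied the method to Laman graphs, with slopes as coordinates, to obtain quadratic relations for holomorphic Feynman integrals. Polyak [P] computed weights for linear Poisson structures by counting configurations with given angles, and used forms supported on a half-circle; such forms also appear in [MW]. What we add is the observation that the fixed-slope method proves Shoikhet's theorem, together with a short complete treatment of genericity, degenerations and signs.

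\section{The set-up}
\subsection{Polyvector fields and Hochschild cochains}
Let $V=\oplus_{i\ge0}V_i$ be a complex vector space with $\dim V_i<\infty$. This grading is called {\it auxiliary}, and it produces no signs. Choose a homogeneous basis $x_1,x_2,\dots$ of $V^*:=\oplus_iV_i^*$, and put $A=S(V^*)$. Let $\xi_k$ be an odd variable whose auxiliary degree is opposite to that of $x_k$.

The space $T^p=T^p_\fin(V)$ consists of finite sums of series
$$
\gamma=\sum_{k_1<\dots<k_p}a_{k_1\dots k_p}\,\xi_{k_1}\cdots\xi_{k_p},\qquad a_{k_1\dots k_p}\in A,
$$
each homogeneous for the auxiliary grading. We write $|\gamma|=p$. The space $\Hoch^p=\Hoch^p_\fin(A)$ consists of finite sums of homogeneous linear maps $A^{\otimes p}\to A$. Put $T=\oplus_pT^p$ and $\Hoch=\oplus_p\Hoch^p$.

For $\Phi\in\Hoch^p$, $\Psi\in\Hoch^q$ and $0\le i<p$, let $\Phi\circ_i\Psi$ be the insertion of $\Psi$ after the first $i$ arguments of $\Phi$. The Gerstenhaber bracket is given by\footnote{With these signs $[\mu,-]$ is the usual Hochschild differential. One passes to the convention with $(-1)^{i(q-1)}$ by multiplying both $\Hoch^p$ and $T^p$ by $(-1)^{(p-1)(p-2)/2}$, which does not change the map $\varphi_{HKR}$ below. For the signs in Kontsevich's theorem see [AMM].}
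$$
\Phi\circ\Psi=\sum_i(-1)^{(p-1-i)(q-1)}\Phi\circ_i\Psi,\qquad
[\Phi,\Psi]=\Phi\circ\Psi-(-1)^{(p-1)(q-1)}\Psi\circ\Phi,
$$
and the differential is $[\mu,-]$, where $\mu$ is the product of $A$.

We write $L_\infty$ structures and morphisms on the symmetric coalgebras of $T[2]$ and $\Hoch[2]$. Thus all Taylor components are graded symmetric, and $T^p$ and $\Hoch^p$ have the parity of $p$. The dg Lie algebra $\Hoch[1]$ corresponds to the square-zero coderivation $Q$ with components $Q_2(\Psi,\Phi)=(-1)^{q-1}[\Psi,\Phi]$ and $Q_1=Q_2(\mu,-)$. Equivalently,
\begin{equation}\label{eqstar}
Q_2(\Psi,\Phi)=-\Psi*\Phi-(-1)^{pq}\,\Phi*\Psi,\qquad
\Psi*\Phi:=\sum_i(-1)^{(i+1)(q-1)}\Phi\circ_i\Psi .
\end{equation}

\subsection{The Hochschild-Kostant-Rosenberg map}
Put
$$
\varphi_{HKR}(\gamma)(f_1,\dots,f_p)=\frac1{p!}\sum_{k_1<\dots<k_p}a_{k_1\dots k_p}\det\big(\partial f_r/\partial x_{k_s}\big).
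$$
This subsection and the next contain two preliminary facts from [Sh], with the standard proofs.

\begin{lemma}\label{hkr}
The map $\varphi_{HKR}\colon(T,0)\to\Hoch$ is an injective quasi-isomorphism.
\end{lemma}
\begin{proof}
The bar complex $A\otimes A^{\otimes\bullet}\otimes A$ and the Koszul complex $A\otimes\Lambda^\bullet V^*\otimes A$ are resolutions of $A$ by free graded bimodules. (The second is the union of the Koszul resolutions of the algebras $\CC[x_1,\dots,x_r]$.) Antisymmetrization maps the second resolution to the first, so it is a homotopy equivalence of complexes of graded bimodules. Take homogeneous bimodule maps to $A$, and sum over their auxiliary degrees. We get a quasi-isomorphism $\mathrm{alt}\colon\Hoch\to(T,0)$, where $\mathrm{alt}(\Phi)$ has the coefficients $\sum_{\pi}\sgn(\pi)\,\Phi(x_{k_{\pi(1)}},\dots,x_{k_{\pi(p)}})$. The cochain $\varphi_{HKR}(\gamma)$ is a derivation in each argument, hence a cocycle, and $\mathrm{alt}\circ\varphi_{HKR}=\mathrm{id}$.
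\end{proof}

\subsection{The operators associated with graphs}
A {\it graph} is a finite directed graph with at least one vertex, with no edge from a vertex to itself, and with an ordering $e_1,\dots,e_E$ of its edges. It is {\it admissible} if it has no multiple edges and no oriented cycles. Given an admissible graph $\Gamma$ and an element $\gamma_v\in T$ at each vertex $v$, put
$$
\U_\Gamma(\gamma_1,\gamma_2,\dots)=\mathrm{mult}\big(D_{e_E}\cdots D_{e_1}(\gamma_1\otimes\gamma_2\otimes\cdots)\big),\qquad
D_{a\to b}=\sum_k\Big(\frac{\partial}{\partial\xi_k}\Big)_a\Big(\frac{\partial}{\partial x_k}\Big)_b .
$$
Here $\mathrm{mult}$ multiplies the factors, and the Koszul sign rule applies. The operators $D_e$ anticommute.

\begin{lemma}\label{finite}
For admissible $\Gamma$, the operator $\U_\Gamma$ is well defined on $T$ and has auxiliary degree $0$.
\end{lemma}
\begin{proof}
A term of $\U_\Gamma$ is a choice of an index $k$ on each edge. We show that finitely many terms contribute to a given monomial $M$ in the $\xi$'s. Visit the vertices so that the target of each edge precedes its source. Suppose that, on reaching $v$, the indices on its outgoing edges are confined to a finite set. The relevant $\xi$-monomials of $\gamma_v$ have all their indices in this set or in $M$, so there are finitely many of them. Their coefficients involve finitely many variables $x_k$, and this confines the indices on the edges entering $v$. Finally, each $D_e$ has auxiliary degree $0$.
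\end{proof}

For a set $S$ of vertices, let $\Gamma_S$ be the subgraph induced on $S$. Let $\Gamma/S$ be obtained by shrinking $\Gamma_S$ to one new vertex and keeping all other edges. Both inherit an order of edges. For admissible $\Gamma'$ and $\Gamma''$, the Leibniz rule reads
\begin{equation}\label{leibniz}
\U_{\Gamma''}\big(\U_{\Gamma'}(\gamma_S),\gamma_R\big)=\sum_{\Gamma:\ \Gamma_S=\Gamma',\ \Gamma/S=\Gamma''}\U_\Gamma(\gamma_S,\gamma_R).
\end{equation}
Here $\gamma_S$ and $\gamma_R$ are the lists of arguments inside and outside $S$, and the edges of $\Gamma'$ come first in $\Gamma$. All these graphs $\Gamma$ are admissible, so the sums involved are finite in each coefficient.

\section{The $L_\infty$ algebra $T_\fin^\LL(V)$}
\subsection{Drawings}
A {\it plane graph} has $n$ vertices, all said to be of the first type. A {\it half-plane graph} has $n\ge0$ vertices of the first type and $m\ge0$ ordered vertices $\bar1,\dots,\bar m$ of the second type, and all its edges start at vertices of the first type. No planarity is required. Give the vertices positions $z_v$, complex for the first type and real for the second, and write $t_j=z_{\bar j}$. Modulo translations, the positions form the real vector space
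$$
X_\Gamma=\CC^n/\CC\quad\text{(plane)},\qquad X_\Gamma=(\CC^n\times\RR^m)/\RR\quad\text{(half-plane)}.
$$
Put $\delta(\Gamma)=\dim X_\Gamma-E$. Choose a {\it slope} $\sigma_e\in\RR$ for each edge $e=(a\to b)$, and consider the linear forms
$$
w_e=\re(z_b-z_a),\qquad h_e=\im(z_a-z_b),\qquad\lambda_e=w_e-\sigma_eh_e .
$$
Let $N_\Gamma\subset X_\Gamma$ be the common kernel of the $\lambda_e$. The {\it constraints} of $\Gamma$ are the forms $h_e$ and, for a half-plane graph, also the heights $\im z_v$ of the vertices of the first type and the gaps $t_{j+1}-t_j$.

\begin{defn}
A {\it drawing} of $\Gamma$ with slopes $\sigma$ is a nonzero vector of $N_\Gamma$ on which all constraints are positive.
\end{defn}

Call $\sigma$ {\it generic} if the $\sigma_e$ are algebraically independent over $\QQ$. Almost all $\sigma$ are generic. For such $\sigma$ only admissible graphs have drawings, because multiple edges would have equal slopes and the height decreases along each edge. The next lemma is of a kind familiar from the theory of parallel redrawings [Wh].

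\begin{lemma}\label{generic}
Suppose that $\Gamma$ has a drawing $z$ with generic slopes.
\begin{itemize}
\item[(i)] The forms $\lambda_e$ are linearly independent. Hence $\delta(\Gamma)=\dim N_\Gamma\ge1$.
\item[(ii)] If $\delta(\Gamma)\le2$, then distinct vertices have distinct positions in $z$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The forms $w_e,h_e$ are defined over $\QQ$, so it suffices to consider a relation $\sum c_e\lambda_e=0$ with $c_e$ in the field of rational functions $\QQ(\sigma)$. Differentiating in the slope of an edge $f$ gives $\sum_e(\partial c_e/\partial\sigma_f)\lambda_e=c_fh_f$. Evaluation at $z$ gives $c_f=0$.

(ii) Two vertices at the same position are of the first type and are not adjacent. Identifying them, we get a graph which has a drawing and has $\delta\le0$. This contradicts (i).
\end{proof}

\subsection{The weights}
Let $\Omega$ be the following volume form on $X_\Gamma$. For a plane graph it is the standard form of the complex space $\CC^n/\CC\cong\CC^{n-1}$. For a half-plane graph it is defined by
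\begin{equation}\label{omega}
c\wedge\Omega=\bigwedge_{v=1}^n(\re z_v\wedge\im z_v)\wedge t_1\wedge\dots\wedge t_m,
\end{equation}
where $c$ is the real part of the position of any one vertex. Renumbering the vertices of the first type preserves $\Omega$. Put $\lambda=\lambda_{e_1}\wedge\dots\wedge\lambda_{e_E}$.

Suppose that $\delta(\Gamma)=1$. Cramer's rule defines a vector $z(\sigma)\in N_\Gamma$, polynomial in $\sigma$, by
\begin{equation}\label{cramer}
\ell\wedge\lambda=\ell(z(\sigma))\,\Omega\qquad\text{for all linear forms }\ell\text{ on }X_\Gamma.
\end{equation}
It is nonzero exactly when the $\lambda_e$ are independent, and then it spans $N_\Gamma$. Put $\epsilon_\Gamma(\sigma)=1$ if $z(\sigma)$ is a drawing, $\epsilon_\Gamma(\sigma)=-1$ if $-z(\sigma)$ is a drawing, and $\epsilon_\Gamma(\sigma)=0$ otherwise. The first two cases exclude each other, since $\Gamma$ has at least one constraint. For generic $\sigma$, Lemma \ref{generic} shows that $\epsilon_\Gamma(\sigma)\ne0$ exactly when drawings exist, and that they then form one ray.

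If $\delta(\Gamma)\neq1$, put $\epsilon_\Gamma=0$. The {\it weight} of a plane or half-plane graph is
\begin{equation}\label{weight}
W_\Gamma=\int_{\RR^E}\epsilon_\Gamma(\sigma)\prod_e\nu(d\sigma_e),\qquad\nu(d\sigma)=\frac{d\sigma}{\pi(1+\sigma^2)} .
\end{equation}

Now let $\Gamma$ be an admissible plane graph with $n\ge2$ vertices and $2n-3$ edges, so that $\delta(\Gamma)=1$. Shoikhet's space $C_{n,\Gamma}$ is the set of rays in $X_\Gamma$ on which all $h_e$ are positive and all vertices are distinct. We orient it as an open part of the sphere, with the outward normal first.

\begin{prop}\label{propweight}
For such $\Gamma$, the weight \eqref{weight} is Shoikhet's integral:
$$
W_\Gamma=\frac1{\pi^{2n-3}}\int_{C_{n,\Gamma}}\ \bigwedge_{e=(a\to b)}d\mathrm{Arg}(z_b-z_a).
$$
The integral converges absolutely.
\end{prop}
\begin{proof}
Allow vertices to coincide; this adds a null set to $C_{n,\Gamma}$. We have $d\mathrm{Arg}(z_b-z_a)=d\arctan(w_e/h_e)$. So the normalized integrand is the pull-back of $\prod\nu(d\sigma_e)$ under the map $s=(w_e/h_e)_e$ to $\RR^E$.

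A point $z$ is a drawing with the slopes $\sigma=s(z)$, and at this point $ds_e=\lambda_e/h_e(z)$. Thus the Jacobian of $s$ at $z$ is nonzero exactly when the $\lambda_e$ are independent. In that case the ray of $z$ is the only preimage of $\sigma$, and by \eqref{cramer} the Jacobian has the sign $\epsilon_\Gamma(\sigma)$. Hence $s$ maps the set where the integrand is nonzero diffeomorphically onto $\{\epsilon_\Gamma\ne0\}$. Change variables.
\end{proof}

Disconnected plane graphs have weight $0$: if there is a drawing, translating one component shows that $\dim N_\Gamma\geq2$. The reflection $z\mapsto-\bar z$ gives $\epsilon_\Gamma(-\sigma)=(-1)^{(2n-3)+(n-1)}\epsilon_\Gamma(\sigma)$. So, as in [Sh], plane graphs with odd $n$ have weight $0$.

\begin{example}\label{exfan}
For the plane graph with two vertices and one edge, $\Omega=h_e\wedge w_e=h_e\wedge\lambda_e$, so the weight is $1$.

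Call this edge $a\to b$, let $\sigma$ be its slope, and put $u=\nu((-\infty,\sigma))$. Add $n-2$ vertices $v$, each with consecutive edges $v\to a$, $v\to b$ of slopes $\alpha_v,\beta_v$. The vertex $v$ can be drawn when $\beta_v$ lies between $\alpha_v$ and $\sigma$, and it contributes the factor $\beta_v-\alpha_v$ to the determinant $h_e\wedge\lambda/\Omega$. Its mean sign is $\frac12u^2-\frac12(1-u)^2=u-\frac12$. Therefore\footnote{For $n=4$ this is $\frac1{12}$. The value $\frac{13}{12}$ printed in [Sh] comes from a sign slip in an inner integral; note that $|W_\Gamma|\le1$ by \eqref{weight}. The Main Theorem does not depend on this value.}
$$
W_\Gamma=\int_0^1\Big(u-\frac12\Big)^{n-2}du=\frac1{2^{n-2}(n-1)}\qquad\text{for even }n .
$$
\end{example}

\subsection{Infinite-dimensional formality}
The product $W_\Gamma\,\U_\Gamma$ does not depend on the order of the edges. In sums over graphs we take each graph on the given vertex set once, with an arbitrary order of edges. The {\it exotic operations} are
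\begin{equation}\label{defL}
\LL_n(\gamma_1,\dots,\gamma_n)=\sum_\Gamma W_\Gamma\,\U_\Gamma(\gamma_1,\dots,\gamma_n),\qquad n\ge2,
\end{equation}
where $\Gamma$ runs over the admissible plane graphs on $\{1,\dots,n\}$ with $2n-3$ edges. They are graded symmetric of degree $1$ on $T[2]$. We put $\LL_1=0$.

\begin{remark}
By Proposition \ref{propweight}, these are the operations of [Sh]. There they are written as the alternation of a sum over graphs whose labels increase along the edges. In that notation each graph on the set of arguments has to be counted once, even if it has several increasing labellings. This is the count which matches the boundary strata in [Sh]. It also agrees with the later literature. For $n=4$, the computation of Example \ref{exfan} gives $\pm(u-\frac12)$ for a vertex with edges $a\to v$, $b\to v$, and $0$ for a vertex with edges $a\to v\to b$. Three graphs remain, each of weight $\pm\frac1{12}$. Division by the orders of their automorphism groups gives, up to signs, the ratio $1:2:1$ of the cocycle in [W] and [MW].
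\end{remark}

The operation $\LL_2(\gamma_1,\gamma_2)$ is $(-1)^{|\gamma_1|-1}$ times the Schouten-Nijenhuis bracket, with the same shift sign as in $Q_2$. The odd operations vanish. For even $n$ and $\dim V\ge2n-3$ we have $\LL_n\ne0$. Indeed, give the edges of the graph $\Gamma$ of Example \ref{exfan} distinct indices, and let $\gamma_v$ be the product of the $\xi_e$ over the edges leaving $v$ and of the $x_e$ over those entering $v$. Then \eqref{defL} equals $\pm W_\Gamma$.

\begin{MainTheor}[Shoikhet]\label{main}
Let $V=\oplus_{i\ge0}V_i$ with all $V_i$ finite-dimensional. The operations \eqref{defL} define an $L_\infty$ algebra $T_\fin^\LL(V)$. The map $\varphi_{HKR}$ is the first Taylor component of an $L_\infty$ quasi-isomorphism from $T_\fin^\LL(V)$ to $\Hoch_\fin(S(V^*))$, equipped with the Hochschild differential and the Gerstenhaber bracket.
\end{MainTheor}

\section{A proof of the Main Theorem \ref{main}}
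\subsection{The morphism}
For $\gamma_v\in T^{|\gamma_v|}$, define $m$ by $\sum_v|\gamma_v|=2n+m-2$, and put
\begin{equation}\label{defF}
\F_n(\gamma_1,\dots,\gamma_n)(f_1,\dots,f_m)=\sum_\Gamma W_\Gamma\,\U_\Gamma(\gamma_1,\dots,\gamma_n,f_1,\dots,f_m).
\end{equation}
The sum is over the admissible half-plane graphs on $\{1,\dots,n,\bar1,\dots,\bar m\}$ with $2n+m-2$ edges, that is, with $\delta=1$. It is zero if $m<0$. The graphs are those of [Sh], but the weights \eqref{weight} replace the hyperbolic ones. By Lemma \ref{finite}, $\F_n$ is a graded symmetric map of degree $0$ from $T[2]$ to $\Hoch[2]$.

For $n=0$ there is one graph, with $m=2$ and no edges. Here $\Omega=t_2-t_1$, the weight is $1$, and $\F_0=\mu$.

For $n=1$ there is also one graph, with the edges $1\to\bar1,\dots,1\to\bar m$. Here $\Omega=\im z_1\wedge\lambda$, so $\epsilon_\Gamma$ is the indicator function of the set $\sigma_1<\dots<\sigma_m$. The weight is $1/m!$, and $\F_1=\varphi_{HKR}$.

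For $J\subset\{1,\dots,n\}$ with complement $I$, let $\kappa_J$ be the Koszul sign of the reordering $(\gamma_1,\dots,\gamma_n)\mapsto(\gamma_J,\gamma_I)$. We omit the subscripts of $\F$ and $\LL$.

\begin{theorem}\label{thmF}
For all $n\ge1$,
\begin{equation}\label{morphism}
\sum_{\sharp J\ge2}\kappa_J\,\F\big(\LL(\gamma_J),\gamma_I\big)+\sum_{J}\kappa_J\,\F(\gamma_J)*\F(\gamma_I)=0,
\end{equation}
where $J$ or $I$ may be empty in the second sum.
\end{theorem}

This implies the Main Theorem. Indeed, let $\widehat\LL$ be the coderivation of $S^{\ge1}(T[2])$ with components $\LL_n$, and let $\widehat\F$ be the coalgebra map with components $\F_n$, $n\ge1$. By \eqref{eqstar}, the second sum in \eqref{morphism} equals $-\frac12\sum_J\kappa_JQ_2(\F(\gamma_J),\F(\gamma_I))$, and its two terms containing $\F_0=\mu$ add up to $-Q_1\F_n$. So \eqref{morphism} says that $\widehat\F\widehat\LL=Q\widehat\F$. Then $\widehat\F\widehat\LL^2=Q^2\widehat\F=0$. The map $\widehat\F$ is injective, because it is triangular with respect to word length and $\F_1$ is injective. Hence $\widehat\LL^2=0$. Thus $\LL$ is an $L_\infty$ structure and $\F$ is an $L_\infty$ morphism. It is a quasi-isomorphism by Lemma \ref{hkr}.

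\subsection{Clusters}
A {\it cluster} in a half-plane graph $\Gamma$ is one of the following.
\begin{itemize}
\item[C1)] A set $S$ of at least two vertices of the first type. We regard $\Gamma_S$ as a plane graph, and the new vertex of $\Gamma/S$ is of the first type. Put $\eta_S=1$.
\item[C2)] A set $S=J\sqcup\{\overline{i+1},\dots,\overline{i+q}\}$, where $J$ consists of vertices of the first type, $2\,\sharp J+q\ge2$, and no edge goes from $S$ to its complement. The number $i\in\{0,\dots,m-q\}$ is part of the data, also when $q=0$. We regard $\Gamma_S$ as a half-plane graph, and the new vertex of $\Gamma/S$ is of the second type, in place $i+1$. Put $\eta_S=(-1)^{(i+1)(q-1)}$.
\end{itemize}
We use one prime for objects attached to $\Gamma_S$, and two primes for those attached to $\Gamma/S$. Placing all of $S$ at the new vertex, and restricting positions to $S$, give an exact sequence
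\begin{equation}\label{exact}
0\to X''\to X_\Gamma\to X'\to0,\qquad\text{whence}\quad\delta(\Gamma)=\delta(\Gamma_S)+\delta(\Gamma/S).
\end{equation}
The forms $\lambda_e$ for the edges of $\Gamma_S$ are pulled back from $X'$, and the others restrict to the corresponding forms on $X''$. Likewise, the constraints of $\Gamma_S$ pull back to constraints of $\Gamma$, which we call {\it inner}. Every other constraint of $\Gamma$ restricts on $X''$ to a constraint of $\Gamma/S$, or to a sum of two of them (this happens for the gap around the new vertex when $q=0$).

For any extension of $\Omega''$ to $X_\Gamma$, we have
\begin{equation}\label{orient}
\Omega'\wedge\Omega''=(-1)^{\dim X'}\eta_S\,\Omega .
\end{equation}
In case C1 this holds because $\Omega'$ is a product of area forms. In case C2, let $c$ be the real part of the position of a vertex of $S$, and use $c$ as the position of the new vertex. The factors of \eqref{omega} belonging to $S$ combine to $c\wedge\Omega'$, placed after $t_1\wedge\dots\wedge t_i$. The degree $\dim X'$ of $\Omega'$ has the parity of $q-1$. Moving $\Omega'$ to the front therefore gives $c\wedge\Omega=\eta_S\,\Omega'\wedge c\wedge\Omega''$, which is \eqref{orient}.

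Finally, let $\sgn_S$ be the sign of the shuffle which moves the edges of $\Gamma_S$ to the front, so that $\lambda=\sgn_S\,\lambda'\wedge\lambda''$.

\subsection{The two sides of an angle}
\begin{klemma}\label{key}
Let $\Gamma$ be a half-plane graph with $\delta(\Gamma)=2$, and let $\sigma$ be generic. Then
\begin{equation}\label{eqkey}
\sum_{\text{\rm clusters }S}\sgn_S\,\eta_S\;\epsilon_{\Gamma_S}(\sigma')\,\epsilon_{\Gamma/S}(\sigma'')=0 .
\end{equation}
\end{klemma}
\begin{proof}
Call $S$ {\it active} if both $\Gamma_S$ and $\Gamma/S$ have drawings. By Lemma \ref{generic}(i) and \eqref{exact}, both graphs then have $\delta=1$. So the active clusters are those with a nonzero term in \eqref{eqkey}.

Let $K$ be the set of drawings of $\Gamma$. If $K$ is not empty, then $N_\Gamma$ is a plane, and $K$ is cut out of it by a nonempty finite set of strict linear inequalities. Thus $K$ is an open angle of at most $\pi$, bounded by two rays, its {\it sides}. We show that the active clusters correspond bijectively to the sides, and that the two sides give opposite terms.

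For $z$ in the closure of $K$, call a point of the closed upper half-plane {\it singular} if it carries at least two vertices, or if it is real and carries a vertex of the first type.

\smallskip
{\it Step 1. An active cluster gives a side.} Let $z'$ and $z''$ be drawings of $\Gamma_S$ and $\Gamma/S$. Then $z''\in N_\Gamma$. The forms $\lambda_e$ of $\Gamma/S$ are independent on $X''$, so any lift of $z'$ to $X_\Gamma$ can be corrected by a vector of $X''$ to a lift $\tilde z\in N_\Gamma$. The inner constraints, of which there is at least one, vanish at $z''$ and are positive at $\tilde z$. The other constraints are positive at $z''$. Hence $z''\notin K$, while $z''+\tau\tilde z\in K$ for small $\tau>0$. So $K$ is not empty, and the ray of drawings of $\Gamma/S$ is one of its sides. In particular, if $K$ is empty then all terms of \eqref{eqkey} vanish.

By Lemma \ref{generic}(ii), the only singular point of $z''$ is the position of the new vertex. Therefore the side determines $S$, its kind, and the number $i$.

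\smallskip
{\it Step 2. Every side arises in this way.} Let $z\ne0$ lie on a side. All constraints are nonnegative at $z$, and at least one vanishes. If $h_e(z)=0$, then $w_e(z)=\sigma_eh_e(z)=0$, so the ends of $e$ coincide. It follows that $z$ has $r\ge1$ singular points, and that an edge which starts at a real point ends at the same point. So the vertices at the singular points form disjoint clusters $S_1,\dots,S_r$. A non-real point gives a cluster C1. A real point gives a cluster C2, where $i$ counts the vertices of the second type strictly to its left.

Shrink all these clusters. The resulting graph $\overline\Gamma$ has the drawing $z$. Each $\Gamma_{S_k}$ also has a drawing, namely the restriction of any element of $K$, which is nonzero by Lemma \ref{generic}(ii). By \eqref{exact} and Lemma \ref{generic}(i),
$$
2=\delta(\Gamma)=\delta(\overline\Gamma)+\sum_{k=1}^r\delta(\Gamma_{S_k})\ge1+r .
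$$
Thus $r=1$, the cluster $S_1$ is active, and $z$ is a drawing of $\Gamma/S_1$.

\smallskip
{\it Step 3. The signs.} Orient the plane $N_\Gamma$ as follows: a 2-form $\beta$ on $X_\Gamma$ is positive on $N_\Gamma$ if $\beta\wedge\lambda$ is a positive multiple of $\Omega$. Let $S$ be active, with $z''$ as in Step 1. Take an inner constraint $\ell'$ and a linear form $\ell''$ with $\ell''(z'')>0$. Then
$$
\ell''\wedge\ell'\wedge\lambda=\sgn_S\,(-1)^{\dim X'}(\ell'\wedge\lambda')\wedge(\ell''\wedge\lambda'') .
$$
By \eqref{cramer} and \eqref{orient}, this is a positive multiple of $\sgn_S\,\eta_S\,\epsilon_{\Gamma_S}\,\epsilon_{\Gamma/S}\,\Omega$. On the other hand, for $y\in K$ we have $(\ell''\wedge\ell')(z'',y)=\ell''(z'')\,\ell'(y)>0$. So the term of $S$ in \eqref{eqkey} is the orientation sign of the basis $(z'',y)$ of $N_\Gamma$. This sign is $+1$ for one side of the angle and $-1$ for the other.
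\end{proof}

\begin{example}
Let $n=m=2$, with edges $e_1=(2\to1)$, $e_2=(2\to\bar1)$, $e_3=(1\to\bar2)$. Three clusters can be active. The cluster $\{1,2\}$ contributes $+1$ when $\sigma_2<\sigma_3$. The cluster $\{1,\bar2\}$ contributes $-1$ when $\sigma_2<\sigma_1$. The cluster $\{\bar1,\bar2\}$ contributes $-1$ when $\sigma_1<\sigma_2<\sigma_3$, and $+1$ when $\sigma_3<\sigma_2<\sigma_1$. For each order of the slopes there are either two opposite terms or none.
\end{example}

\subsection{Proof of Theorem \ref{thmF}}
The left-hand side of \eqref{morphism} is a cochain with $m$ arguments, where $\sum_v|\gamma_v|=2n+m-3$. We claim that its value on $f_1,\dots,f_m$ is
\begin{equation}\label{expand}
\sum_\Gamma\Big(\sum_{\text{clusters }S}\sgn_S\,\eta_S\,W_{\Gamma_S}W_{\Gamma/S}\Big)\,\U_\Gamma(\gamma_1,\dots,\gamma_n,f_1,\dots,f_m),
\end{equation}
where $\Gamma$ runs over the admissible half-plane graphs with $2n+m-3$ edges, that is, with $\delta(\Gamma)=2$.

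To see this, expand each term by \eqref{leibniz}. The term $J$ of the first sum gives the cluster $S=J$ of kind C1. The term $\F(\gamma_I)\circ_i\F(\gamma_J)$ of the second sum gives the cluster $J\sqcup\{\overline{i+1},\dots,\overline{i+q}\}$ of kind C2, where $q$ is the number of arguments of $\F(\gamma_J)$. Its sign in \eqref{eqstar} is $\eta_S$. Functions are even, so in both cases \eqref{leibniz} produces $\U_\Gamma(\gamma_J,\gamma_I,f_1,\dots,f_m)$. Restoring the order of the $\gamma_v$ cancels $\kappa_J$, and restoring the chosen order of the edges gives $\sgn_S$.

Conversely, every nonzero term of \eqref{expand} is obtained exactly once. Nonzero weights force $\Gamma_S$ and $\Gamma/S$ to be admissible with $\delta=1$. A nonzero value of $\U_\Gamma$ forces each vertex $v$ of the first type to have exactly $|\gamma_v|$ outgoing edges. For a cluster C2, counting the edges of $\Gamma_S$ then gives $\sum_{v\in J}|\gamma_v|=2\,\sharp J+q-2$, so $q$ is indeed the number of arguments of $\F(\gamma_J)$. This proves the claim.

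Now integrate \eqref{eqkey} over the slopes. The two factors of each term depend on disjoint sets of slopes, so by Fubini's theorem the integral is the bracket in \eqref{expand}. Hence every bracket vanishes. This proves Theorem \ref{thmF}, and with it the Main Theorem \ref{main}. \qed

\begin{remark}
The particular measure $\nu$ served only to recover Shoikhet's integrals. Section 3 works for any probability density on $\RR$. This also gives explicit rational weights, whose existence was shown in [W] by obstruction theory.

Take $\sigma_e=\pm\exp(R^{u_e})$, with independent uniform signs and independent uniform $u_e\in(0,1)$, and let $R\to\infty$. For distinct $u_e$, a nonzero polynomial in $\sigma$ eventually has the sign of its lexicographically leading term. By \eqref{cramer}, $\epsilon_\Gamma$ is determined by the signs of finitely many polynomials. So it stabilizes to a value which depends only on the chosen signs and on the order of the $u_e$. By dominated convergence, the weights tend to elements of $\frac1{2^EE!}\mathbb{Z}$. The brackets in \eqref{expand} still vanish in the limit, and $\LL_2$, $\F_0$, $\F_1$ are unchanged. With these weights the theorem holds over any field of characteristic $0$.
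\end{remark}

\end{document}
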